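# Extending dualities of fusion spin chains: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jones, Schatz and Williamson proved that the extensions of a duality of fusion spin chains to quantum cellular automata correspond to isomorphisms of algebras in the Drinfeld center. Their proof rests on two results obtained by subfactor theory: a relative form of Haag duality, and the computation of the DHR category. We derive what is needed from one observation: the projection onto the tensor unit, on two blocks adjoining an interval, is a full projection in the algebra outside that interval. The resulting proof uses only semisimplicity, duals of objects and linear algebra.

## 1. Statement and background

Let $\mathcal C,\mathcal D$ be strict unitary fusion categories. (Indecomposable multifusion categories may be used instead; no proof changes.) We write $ab$ for $a\otimes b$, $\mathbf 1$ for the unit and $\bar a$ for the dual of $a$.

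An object of a linear category is a *generator* if every identity morphism is a finite sum of morphisms factoring through it. In $\mathcal C$ this means that it contains every simple object. As usual for fusion spin chains, fix $X\in\mathcal C$ such that $P=X^n$ is a generator for some $n\ge1$. Fix $Y\in\mathcal D$ with the same property.

For a finite nonempty interval $I\subset\mathbb Z$, let $X^I$ be the product of one copy of $X$ per site, and put $A_I=\operatorname{End}(X^I)$. Tensoring with identities embeds $A_I$ in $A_J$ for $I\subseteq J$. The fusion spin chain is $A=A(\mathcal C,X)=\bigcup_I A_I$, with C\*-completion $\overline A$. Let $A_{I^c}\subseteq A$ be generated by the $A_J$ with $J\cap I=\varnothing$. Put $B=A(\mathcal D,Y)$. A map has *spread at most $R$* if it sends elements supported in $I$ to elements supported in the $R$-neighborhood $I^{+R}$, for every $I$.

Let $F:\mathcal C\to\mathcal E$ be a unitary tensor functor to a nonzero unitary multifusion category; we suppress its tensorators. It gives an extension $A_F=A(\mathcal E,FX)\supseteq A$ and an algebra $L_F$ in the Drinfeld center $\mathcal Z(\mathcal C)$, recalled in Fact B below. Two cases occur in [JSW].

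- If $F:\mathcal C\to\operatorname{End}(\mathcal M)$ is the action on an indecomposable unitary module category, then $A_F$ is the spatial realization $A(\mathcal C,X)_{\mathcal M}$, and $L_F$ is the Lagrangian algebra $Z(\mathcal M)$.
- If $F:\mathcal C\to\mathcal C_L$ is the free module functor of a connected commutative Q-system $L$, then $L_F=L$.

**Theorem.** *Let $\alpha:\overline A\to\overline B$ be a $*$-isomorphism of spread at most $R$. Let $F$ and $G$ be functors as above, defined on $\mathcal C$ and $\mathcal D$ respectively. The bounded-spread $*$-isomorphisms $\overline{A_F}\to\overline{B_G}$ extending $\alpha$ are in bijection with the algebra isomorphisms*
$$\operatorname{DHR}(\alpha)(L_F)\longrightarrow L_G\qquad\text{in }\mathcal Z(\mathcal D),$$
*and they all have spread at most $R$. In particular:*

1. *If these algebras are not isomorphic, there is no extension.*
2. *If they are isomorphic, the extensions form a torsor over $\operatorname{Aut}(L_F)$. For an indecomposable module category $\mathcal M$, this group is $\operatorname{Aut}(Z(\mathcal M))\cong\operatorname{Inv}(\mathcal C^*_{\mathcal M})$.*

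*The same holds for the uncompleted algebras.*

The two cases above are Theorems 1.3 and 5.6 of [JSW]. The equivalence $\operatorname{DHR}(\alpha)$ is constructed in Section 5; we do not assume its existence.

### Previous work

The only earlier proof I know of is that of [JSW]. It observes that an extension of $\alpha$ is an isomorphism of algebras in a category of bimodules, and it bounds the spread by a commutant argument. We keep both ideas. The work in that proof lies in three inputs.

1. Jones's equivalence $\operatorname{DHR}(\overline A)\simeq\mathcal Z(\mathcal C)$ [J, Theorem C], which generalizes [NS]. Its proof uses subfactor theory, in particular Ocneanu's compactness theorem; see also [JNP, §2].
2. Relative Haag duality [JSW, Lemma 4.3]. It is deduced from a fully faithful action of $\mathcal C\boxtimes\mathcal C^{\mathrm{mp}}$ on the algebra of two half-lines.
3. The identification of $\overline{A_F}$, with a conditional expectation, as a Q-system realization.

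An axiomatic treatment of DHR categories through finite-index expectations and charge transporters is given in [HJJY]. The framework is developed further in [EJ, JY, BJ].

### What is new

The contribution is the proof. Lemma 2 is an explicit compression formula, valid in every $A$-bimodule. It gives Haag duality for all intervals (Lemma 3) and identifies $\mathcal Z(\mathcal C)$ with a category of ordinary bimodules (Proposition 4).

No compactness theorem, von Neumann algebra, index theory, projective basis or Q-system realization is used. Neither the braiding on DHR bimodules nor self-duality of $X$ is needed. We also prove that every algebra isomorphism gives a $*$-preserving extension, a point left implicit in [JSW].

The proof occupies Sections 3–5. It uses three known categorical facts, none of which involves spin chains. They are stated in Section 2 and, for completeness, proved in the appendix.

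## 2. Categorical notation

For a bilinear functor $H:\mathcal C^{\mathrm{op}}\times\mathcal C\to\mathrm{Vec}$, we regard $x\in H(a,b)$ as an arrow $a\to b$ that can be composed with morphisms on either side. A *Tambara module* is such a functor, with finite-dimensional values, whose arrows can also be tensored with identities. That is, it has linear maps $T_{c,d}:H(a,b)\to H(cad,cbd)$ obeying the rules of $x\mapsto 1_c\otimes x\otimes 1_d$:

- **(T1)** $T_{\mathbf 1,\mathbf 1}=\mathrm{id}$ and $T_{c',d'}T_{c,d}=T_{c'c,dd'}$.
- **(T2)** $T_{c,d}(gxf)=(1_c\otimes g\otimes1_d)\,T_{c,d}(x)\,(1_c\otimes f\otimes1_d)$.
- **(T3)** $(r\otimes1_b\otimes s)\,T_{c,d}(x)=T_{c',d'}(x)\,(r\otimes1_a\otimes s)$ for $r:c\to c'$ and $s:d\to d'$.

Morphisms are natural transformations commuting with $T$. An object $Z\in\mathcal Z(\mathcal C)$, with half-braiding $\sigma_d:Zd\to dZ$, gives the Tambara module
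$$H_Z(a,b)=\mathcal C(a,bZ),\qquad T_{c,d}(f)=(1_{cb}\otimes\sigma_d)(1_c\otimes f\otimes1_d).\tag{1}$$
A functor $F$ gives $H_F(a,b)=\mathcal E(Fa,Fb)$, with $T_{c,d}(x)=1_{Fc}\otimes x\otimes1_{Fd}$.

**Fact A** [T; see also PS]. *The functor $Z\mapsto H_Z$ is an equivalence from $\mathcal Z(\mathcal C)$ to Tambara modules.*

**Fact B** [BN, D]. *There is an algebra $(L_F,\mu,\iota)$ in $\mathcal Z(\mathcal C)$ and an isomorphism $H_F\cong H_{L_F}$ under which $F(f)$ becomes $f\otimes\iota$ and composition becomes*
$$(f,g)\longmapsto(1\otimes\mu)(f\otimes1_{L_F})\,g.\tag{2}$$
*In the two cases of Section 1, $L_F$ is $Z(\mathcal M)$ and $L$ respectively.*

By Fact A, automorphisms $t$ of the object $L_F$ correspond to automorphisms $\theta:f\mapsto(1\otimes t)f$ of $H_F$. By (2), $t$ is an algebra map exactly when $\theta$ preserves composition and identities. Since $x\otimes y=(x\otimes1)(1\otimes y)$, we obtain:

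> **(Aut)** $\operatorname{Aut}(L_F)$ is the group of families $\theta$ of linear bijections of the spaces $\mathcal E(Fa,Fb)$ that preserve composition and tensor products and fix every $F(f)$.

**Fact C** (also quoted in [JSW]). *If $\mathcal M$ is indecomposable, then $\operatorname{Aut}(Z(\mathcal M))\cong\operatorname{Inv}(\mathcal C^*_{\mathcal M})$, the group of isomorphism classes of $\mathcal C$-module autoequivalences of $\mathcal M$.*

Every Tambara module gives an $A$-bimodule
$$|H|=\varinjlim_I H(X^I,X^I),$$
with the maps $T$ as connecting maps. Write $|Z|=|H_Z|$. Note that $|\mathbf 1|=A$ and $|H_F|=A_F$.

## 3. Compression and Haag duality

We start with the usual computation behind Morita invariance of the center.

**Lemma 1.** *Let $U$ be a generator of a linear category $\mathcal K$, and let $K:\mathcal K^{\mathrm{op}}\times\mathcal K\to\mathrm{Vec}$ be bilinear. Every $z\in K(U,U)$ commuting with $\operatorname{End}(U)$ extends uniquely to a family $z_c\in K(c,c)$ with $rz_c=z_{c'}r$ for all $r:c\to c'$. If $1_c=\sum_i q_ip_i$ with $p_i:c\to U$ and $q_i:U\to c$, then $z_c=\sum_i q_izp_i$.*

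*Proof.* Any such family satisfies $z_c=\sum_i z_cq_ip_i=\sum_i q_izp_i$. Conversely, if $1_{c'}=\sum_j q'_jp'_j$ is a similar decomposition, then
$$r\sum_i q_izp_i=\sum_{i,j}q'_j(p'_jrq_i)\,z\,p_i=\sum_{i,j}q'_j\,z\,(p'_jrq_i)p_i=\Big(\sum_j q'_jzp'_j\Big)r.$$
The case $r=1$ shows that $z_c$ does not depend on the decomposition. ∎

For an $A$-bimodule $N$, put
$$\operatorname{Loc}_I(N)=\{x\in N:\ ax=xa\ \text{ for all }a\in A_{I^c}\}.$$

Fix $I$ and $m\ge1$. Let $Q=P^m$ and $J=I^{+mn}$, so that $X^J=QX^IQ$. Since $P$ contains $\mathbf 1$, the object $Q$ is a generator and there is an isometry $v:\mathbf 1\to Q$. Put
$$w=v\otimes1_{X^I}\otimes v:X^I\to X^J,\qquad e=ww^*\in A_J\cap A_{I^c}.$$

**Lemma 2 (compression).** *There are finitely many $a_i\in eA_{I^c}$ with $\sum_i a_i^*a_i=1$. For every $A$-bimodule $N$, the map*
$$\operatorname{Loc}_I(N)\to e\operatorname{Loc}_J(N)e,\qquad x\mapsto ex,$$
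*is a bijection. Its inverse is $\Phi(y)=\sum_i a_i^*ya_i$.*

*Proof.* Decompose $QP$ orthogonally into simple objects and embed each isometrically in $P$. This gives $p_i:QP\to P$ with $\sum_i p_i^*p_i=1$. Place
$$b_i=(v\otimes1_P)\,p_i\in\operatorname{End}(QP)$$
immediately to the right of $I$. Then $(vv^*\otimes1)b_i=b_i$ and $\sum_i b_i^*b_i=1$. Make the mirror construction to the left of $I$, and let the $a_i$ be the products of one element from each side.

For $u\in\operatorname{End}(QX^k)$ we have
$$(vv^*\otimes1)\,u\,(vv^*\otimes1)=vv^*\otimes u_0,\qquad u_0=(v^*\otimes1)u(v\otimes1)\in\operatorname{End}(X^k).$$
Together with its mirror image, this gives $eA_{I^c}e=eA_{J^c}$.

Apply Lemma 1 to the category with objects $1$ and $e$, whose morphisms $p\to q$ are $qA_{I^c}p$, and to $K(p,q)=qNp$. The object $1$ is a generator, and so is $e$, because $\sum_i a_i^*a_i=1$. Hence the elements of $N$ commuting with $A_{I^c}$ correspond bijectively to the elements of $eNe$ commuting with $eA_{J^c}$. These sets are $\operatorname{Loc}_I(N)$ and $e\operatorname{Loc}_J(N)e$. The formula in Lemma 1 gives the two stated maps. ∎

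In a Tambara module, (T1) and (T3) give
$$T_{Q,Q}(x)\,w=w\,x\qquad\text{for }x\in H(X^I,X^I).\tag{3}$$
Since $w^*w=1$ and $m$ is arbitrary, $H(X^I,X^I)$ embeds in $|H|$. If $H=H_F$, or $H=H_Z$ with unitary half-braiding, the connecting maps preserve the operator norm. In those cases we may form the completion $\overline{|H|}$.

**Lemma 3 (Haag duality).** *For every interval $I$, $\operatorname{Loc}_I(|H|)=H(X^I,X^I)$. The same holds with $\overline{|H|}$ in place of $|H|$.*

*Proof.* The inclusion $\supseteq$ is (T3). For $y\in H(X^J,X^J)$, put $y_0=w^*yw\in H(X^I,X^I)$. By (3), $eye=wy_0w^*=y_0e$ in $|H|$. Lemma 2 then gives
$$\Phi(y)=\Phi(eye)=y_0\in H(X^I,X^I).$$
If $x\in\operatorname{Loc}_I(|H|)$, choose $m$ so large that $x\in H(X^J,X^J)$. Then $x=\Phi(x)\in H(X^I,X^I)$.

Now let $x\in\operatorname{Loc}_I(\overline{|H|})$ and $\delta>0$. Choose $m$ and $y\in H(X^J,X^J)$ with $\|x-y\|<\delta$. The map $\Phi$ fixes $x$, and it is a contraction because the column $(a_i)$ is an isometry. So $\|x-y_0\|<\delta$. The space $H(X^I,X^I)$ is finite-dimensional, hence closed, so it contains $x$. ∎

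## 4. Local bimodules

Call an $A$-bimodule $N$ *local* if $N=\bigcup_I\operatorname{Loc}_I(N)$ and each $\operatorname{Loc}_I(N)$ is finite-dimensional.

**Proposition 4.** *The functor $Z\mapsto|Z|$ is a monoidal equivalence from $\mathcal Z(\mathcal C)$ to the category of local $A$-bimodules, with all bimodule maps and the product $\otimes_A$.*

*Proof.* By Lemma 3 each $|H|$ is local. By Fact A, we may prove the equivalence using Tambara modules in place of $\mathcal Z(\mathcal C)$.

We use two instances of Lemma 1. Let $H,H'$ be bilinear functors and let $U,Q$ be generators of $\mathcal C$.

- **(i)** An $\operatorname{End}(U)$-bimodule map $H(U,U)\to H'(U,U)$ extends uniquely to a natural transformation $H\to H'$.
- **(ii)** An $\operatorname{End}(U)$-bimodule map $H(U,U)\to H'(QUQ,QUQ)$, whose image commutes with both outer copies of $\operatorname{End}(Q)$, extends uniquely to maps $H(a,b)\to H'(cad,cbd)$ satisfying (T2) and (T3).

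For (ii), take the category of quadruples $\mathcal K=\mathcal C\otimes\mathcal C^{\mathrm{op}}\otimes\mathcal C\otimes\mathcal C$, with generator $(Q,U,U,Q)$, and
$$K\big((c,a,b,d),(c',a',b',d')\big)=\operatorname{Hom}\big(H(a,b),H'(ca'd,c'b'd')\big).$$
For (i), omit $c$ and $d$. By the uniqueness in Lemma 1, identities between composites of such families can be checked on generators.

For $k\ge1$, put $I_k=(-kn,kn]$ and $P_k=X^{I_k}=P^{2k}$.

*Full faithfulness.* A bimodule map $\phi:|H|\to|H'|$ preserves $\operatorname{Loc}_{I_k}$. By Lemma 3 and (i), its restrictions extend to natural transformations $\phi_k:H\to H'$. We have
$$\phi_{k+1}T_{c,d}=T_{c,d}\,\phi_k,$$
since this holds for $a=b=P_k$ and $c=d=P$. Taking $c=d=\mathbf 1$ shows that all $\phi_k$ are equal. Their common value is the unique morphism of Tambara modules inducing $\phi$.

*Essential surjectivity.* Let $N$ be local, and put $N_k=\operatorname{Loc}_{I_k}(N)$. This is a finite-dimensional $A_{I_k}$-bimodule. It equals $H_k(P_k,P_k)$, where
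$$H_k(a,b)=\mathcal C(P_k,b)\otimes_{A_{I_k}}N_k\otimes_{A_{I_k}}\mathcal C(a,P_k).$$
For $k<l$, apply (ii) with $Q=P^{l-k}$ to the inclusion $N_k\subseteq N_l$. This gives maps $T^{l,k}_{c,d}:H_k(a,b)\to H_l(cad,cbd)$ satisfying (T2) and (T3). For $j<k<l$,
$$T^{l,k}_{c',d'}\,T^{k,j}_{c,d}=T^{l,j}_{c'c,dd'},\tag{4}$$
because on the generators both sides are the inclusion $N_j\subseteq N_l$.

Each $T^{l,k}_{\mathbf 1,\mathbf 1}:H_k\to H_l$ is an isomorphism. To see this, take $w$ and $e$ as in Section 3 for $I_k\subset I_l$. For $x\in N_k$, (T3) gives
$$w\,T^{l,k}_{\mathbf 1,\mathbf 1}(x)\,w^*=xe.$$
The map $y\mapsto wyw^*$ is a bijection $H_l(P_k,P_k)\to eN_le$. The map $x\mapsto xe$ is a bijection $N_k\to eN_le$ by Lemma 2. So $T^{l,k}_{\mathbf 1,\mathbf 1}$ is invertible at $(P_k,P_k)$, and hence everywhere by (i).

These isomorphisms are compatible by (4). Use them to identify all the $H_k$ with one functor $H$, so that $T^{l,k}_{\mathbf 1,\mathbf 1}=\mathrm{id}$. Setting either pair of objects in (4) equal to $(\mathbf 1,\mathbf 1)$ gives
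$$T^{k,j}_{c,d}=T^{l,j}_{c,d}=T^{l,k}_{c,d}.$$
Thus $T$ is independent of its superscripts, and (4) becomes (T1). So $H$ is a Tambara module, and $|H|\cong\bigcup_kN_k=N$.

*Monoidal structure.* For a generator $U$, consider
$$\mathcal C(U,V)\otimes_{\operatorname{End}(U)}\mathcal C(U,UW)\to\mathcal C(U,VW),\qquad f\otimes g\mapsto(f\otimes1_W)g.$$
This map is natural in $V$ and bijective for $V=U$, so it is bijective for all $V$. Take $U=P_k$ and $V=P_kZ$, with $Z,W\in\mathcal Z(\mathcal C)$. The resulting maps respect the connecting maps (1), since $\sigma^{ZW}_d=(\sigma^Z_d\otimes1)(1\otimes\sigma^W_d)$. In the limit they give natural isomorphisms $|Z|\otimes_A|W|\cong|ZW|$, which are associative and unital by their formula. ∎

By (2), $|L_F|\cong A_F$ as algebras in the category of $A$-bimodules.

## 5. Proof of the theorem

### Step 1. The functor $\operatorname{DHR}(\alpha)$

Since $\alpha(A_{(I^{+R})^c})\subseteq B_{I^c}$, the algebra $\alpha^{-1}(B_I)$ commutes with $A_{(I^{+R})^c}$. By Lemma 3 it lies in $A_{I^{+R}}$. So $\alpha^{-1}$ also has spread at most $R$, and $\alpha(A)=B$.

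For an $A$-bimodule $N$, let $\alpha_*N$ be the same space with $B$ acting through $\alpha^{-1}$. The two spread bounds give
$$\operatorname{Loc}_I(N)\subseteq\operatorname{Loc}_{I^{+R}}(\alpha_*N),\qquad\operatorname{Loc}_I(\alpha_*N)\subseteq\operatorname{Loc}_{I^{+R}}(N).\tag{5}$$
Hence $\alpha_*$ is a monoidal equivalence between the categories of local bimodules. Proposition 4 transports it to a monoidal equivalence $\operatorname{DHR}(\alpha):\mathcal Z(\mathcal C)\to\mathcal Z(\mathcal D)$, characterized by a monoidal natural isomorphism
$$\alpha_*|Z|\cong|\operatorname{DHR}(\alpha)(Z)|.\tag{6}$$

Lemma 3 and (5) also give the following.

> **(Spread)** Every $B$-bimodule isomorphism $\alpha_*|H|\to|H'|$ has spread at most $R$, and so does its inverse. The same holds for an isomorphism between the completions, which therefore restricts to one between the uncompleted bimodules.

In [J, JSW], $\operatorname{DHR}(\alpha)$ is defined by (6) for the completed bimodules. By (Spread), their isomorphism restricts to one as in (6), so their functor agrees with ours. (Their half-braidings are unitary; the unitary center is equivalent to $\mathcal Z(\mathcal C)$ [M, §6].)

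### Step 2. The bijection

By Proposition 4 and (6), algebra isomorphisms $\operatorname{DHR}(\alpha)(L_F)\to L_G$ correspond bijectively to isomorphisms $\alpha_*A_F\to B_G$ of algebras in $B$-bimodules. These are exactly the isomorphisms of complex algebras
$$\beta:A_F\to B_G\quad\text{with}\quad\beta|_A=\alpha.$$
By (Spread), each has spread at most $R$.

### Step 3. Every such $\beta$ preserves adjoints

Put $x^\dagger=\beta^{-1}(\beta(x)^*)$ and $\theta(x)=(x^*)^\dagger$. Then $\theta$ is an algebra automorphism of $A_F$ fixing $A$. We must show that $\theta=\mathrm{id}$.

By Proposition 4, $\theta$ comes from some $t\in\operatorname{Aut}(L_F)$, so it extends to a family as in (Aut). Let $\Lambda$ be the set of eigenvalues of $\theta$ on all the spaces $\operatorname{End}(Fa)$. This set is finite, because $t$ satisfies a polynomial.

The set $\Lambda$ is closed under squaring. Indeed, let $\theta(x)=\lambda x$ with $0\ne x\in\operatorname{End}(Fa)$, and put $x'=x\otimes1_{F\bar a}\otimes x$. Then $\theta(x')=\lambda^2x'$. Also $x'\neq0$, since the zigzag identity gives
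$$(1\otimes\mathrm{ev})(1\otimes1\otimes x^*)\,x'\,(\mathrm{coev}\otimes1)=xx^*x\ne0.$$
So the only positive number in $\Lambda$ is $1$.

Now let $S=\operatorname{End}(FX^I)$. It is preserved by $\theta$, hence by $\dagger$. Both $(S,*)$ and $(S,\dagger)\cong(\beta(S),*)$ are finite-dimensional C\*-algebras. Let $\operatorname{tr}(x)$ be the trace of left multiplication by $x$ on $S$; it is positive and faithful for each of the two involutions. Thus $\langle x,y\rangle=\operatorname{tr}(xy^*)$ is an inner product, and
$$\langle\theta x,x\rangle=\operatorname{tr}\big((x^*)^\dagger x^*\big)>0\qquad(x\ne0).$$
So $\theta|_S$ is a positive definite operator. Its only eigenvalue is $1$, and hence $\theta=\mathrm{id}$.

### Step 4. Conclusion

Each $\beta$ is a $*$-isomorphism, so it is isometric on every local algebra and extends uniquely to the completions. Conversely, by (Spread), every $*$-isomorphism $\overline{A_F}\to\overline{B_G}$ extending $\alpha$ restricts to such a $\beta$. This proves the bijection, with or without completions.

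Statement 1 follows at once. When the set of algebra isomorphisms is nonempty, the group $\operatorname{Aut}(\operatorname{DHR}(\alpha)(L_F))\cong\operatorname{Aut}(L_F)$ acts on it freely and transitively by precomposition. With Fact C, this is statement 2. ∎

## Appendix. Proofs of the standard facts

**Proof of Fact A.** Let $H$ be a Tambara module. By semisimplicity, $H(-,\mathbf 1)$ is represented by an object $Z$ and an element $\varepsilon\in H(Z,\mathbf 1)$. Define
$$\mathcal C(a,bZ)\to H(a,b),\qquad f\mapsto\hat f=T_{b,\mathbf 1}(\varepsilon)\,f.$$
This is natural in $a$ and $b$, and bijective for $b=\mathbf 1$.

For general $b$, take $\mathrm{ev}:\bar bb\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to b\bar b$. By (T1)–(T3) and the zigzag identities, $x\mapsto\mathrm{ev}\circ T_{\bar b,\mathbf 1}(x)$ is a bijection $H(a,b)\to H(\bar ba,\mathbf 1)$, with inverse $y\mapsto T_{b,\mathbf 1}(y)(\mathrm{coev}\otimes1_a)$. It sends $\hat f$ to $\hat g$, where $g=(\mathrm{ev}\otimes1_Z)(1_{\bar b}\otimes f)$. Since $f\mapsto g$ is bijective, so is $f\mapsto\hat f$.

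Define $\sigma_d:Zd\to dZ$ by $\hat\sigma_d=T_{\mathbf 1,d}(\varepsilon)$. By (T1) and (T2),
$$T_{c,d}(\hat f)=T_{cb,d}(\varepsilon)(1_c\otimes f\otimes1_d)=T_{cbd,\mathbf 1}(\varepsilon)(1_{cb}\otimes\sigma_d)(1_c\otimes f\otimes1_d),$$
so $T$ is given by (1). Axioms (T3) and (T1), applied to $\varepsilon$, now say that $\sigma$ is natural, that $\sigma_{\mathbf 1}=1$, and that $\sigma_{dd'}=(1\otimes\sigma_{d'})(\sigma_d\otimes1)$. These properties imply that $\sigma_d$ has inverse
$$(\mathrm{ev}\otimes1_{Zd})(1_d\otimes\sigma_{\bar d}\otimes1_d)(1_{dZ}\otimes\mathrm{coev}),$$
where now $\mathrm{ev}:d\bar d\to\mathbf 1$ and $\mathrm{coev}:\mathbf 1\to\bar dd$. So $\sigma$ is a half-braiding and $H\cong H_Z$.

Finally, every $f\in H_Z(a,b)$ equals $T_{b,\mathbf 1}(1_Z)f$. So a morphism $\phi:H_Z\to H_W$ has the form $f\mapsto(1\otimes t)f$, with $t=\phi(1_Z)$. Such a map commutes with $T$ exactly when $t$ intertwines the half-braidings. ∎

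**Proof of Fact B.** Apply the preceding construction to $H_F$. It gives $L_F$ and $\varepsilon:FL_F\to\mathbf 1$, with $\hat f=(1\otimes\varepsilon)F(f)$.

For $Z\in\mathcal Z(\mathcal C)$ and $\zeta:FZ\to\mathbf 1$, call $(Z,\zeta)$ a *central pair* if
$$(1_{Fd}\otimes\zeta)F(\sigma^Z_d)=\zeta\otimes1_{Fd}\qquad\text{for all }d.$$
Write $\zeta=\hat t$, for a unique $t:Z\to L_F$. The two sides are then the hats of $(1\otimes t)\sigma^Z_d$ and $\sigma^{L_F}_d(t\otimes1)$. So the pair is central exactly when $t$ is a morphism in $\mathcal Z(\mathcal C)$. In other words, $(L_F,\varepsilon)$ is the terminal central pair.

Central pairs are closed under tensor products. Hence $\hat\mu=\varepsilon\otimes\varepsilon$ and $\hat\iota=1$ define morphisms $\mu,\iota$ in $\mathcal Z(\mathcal C)$. Both sides of the associative law have hat $\varepsilon^{\otimes3}$, and both sides of each unit law have hat $\varepsilon$. The hat of $f\otimes\iota$ is $F(f)$, and the hat of (2) is $\hat f\hat g$.

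For $\mathcal E=\operatorname{End}(\mathcal M)$, the terminal central pair with this multiplication is the definition of $Z(\mathcal M)$ [D, §6]. For $\mathcal E=\mathcal C_L$, morphisms between free modules are by construction $\mathcal C(a,bL)$, with operations (1) and (2). So $L_F=L$. ∎

**Proof of Fact C.** Let $\mathcal E=\operatorname{End}(\mathcal M)$. An invertible object of $\mathcal C^*_{\mathcal M}$ is an invertible $U\in\mathcal E$ with isomorphisms $u_a:U\otimes Fa\to Fa\otimes U$ that are natural and multiplicative in $a$. The equation
$$u_b(1_U\otimes x)=(\theta(x)\otimes1_U)\,u_a,\qquad x\in\mathcal E(Fa,Fb),\tag{7}$$
defines a family $\theta$ as in (Aut). This gives a homomorphism $\operatorname{Inv}(\mathcal C^*_{\mathcal M})\to\operatorname{Aut}(Z(\mathcal M))$.

We show that it is bijective by the Skolem–Noether argument. Let $\theta$ be as in (Aut). Since $\mathcal M$ is indecomposable, every object of $\mathcal E$ is a summand of some $Fa$. So $\theta$ extends to a tensor autoequivalence of $\mathcal E$. Twisting the action on $\mathcal M$ by it gives an indecomposable $\mathcal E$-module category $\mathcal M_\theta$. The invertible objects $(U,u)$ satisfying (7) are precisely the $\mathcal E$-module equivalences $\mathcal M\to\mathcal M_\theta$.

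The category $\mathcal E$ consists of square matrices of vector spaces, and $\mathcal M$ is a Morita equivalence between $\mathcal E$ and $\mathrm{Vec}$ [EGNO, §7.12]. Thus $\mathcal M$ is the only indecomposable $\mathcal E$-module category, and each of its $\mathcal E$-module autoequivalences is isomorphic to the identity. So $(U,u)$ exists and is unique up to isomorphism. ∎
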